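\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Inf}{\mathbf{Inf}}
\newcommand{\TInf}{\mathbf{I}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\eps}{\varepsilon}

\title{An Elementary Proof of the KKL Theorem for Convex Influences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De, Nadimpalli, and Servedio proved a Gaussian version of the Kahn--Kalai--Linial theorem: if every direction has small ``convex influence'' on a symmetric convex set, then the total convex influence of the set is large. Their proof combines the Gaussian isoperimetric inequality, a Brascamp--Lieb-type inequality of Vempala, and a Margulis--Russo formula.

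We give a short proof of the full theorem, with an explicit constant, that needs none of these three tools. Besides calculus and basic convexity, it uses only Pr\'ekopa's theorem on log-concave marginals, whose one-paragraph proof we include. The same argument yields the Poincar\'e inequality for convex influences without the $S$-inequality.
\end{abstract}

\section{Introduction} \label{sec:intro}

\noindent {\bf Background: KKL in Gaussian space.}
Kahn, Kalai, and Linial \cite{KKL88} showed that a Boolean function whose individual influences are all small must have total influence much larger than its variance. De, Nadimpalli, and Servedio \cite{DNS21,DNS22} introduced a notion of influence under which symmetric convex sets behave in a similar way.

Let $\gamma$ be the standard Gaussian measure on $\R^n$, let $\bx \sim \calN(0,1)^n$, and view $K \subseteq \R^n$ as a $0/1$-valued function, so that $\Var[K] = \gamma(K)(1-\gamma(K))$. The \emph{convex influence} of a unit vector $v$ and the \emph{total convex influence} are
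\begin{equation} \label{eq:def}
\Inf_v[K] := \E\left[K(\bx)\,\frac{1-(v\cdot \bx)^2}{\sqrt2}\right],
\qquad
\TInf[K] := \sum_{i=1}^n \Inf_{e_i}[K] = \E\left[K(\bx)\,\frac{n-\|\bx\|^2}{\sqrt2}\right].
\end{equation}
We call $K$ \emph{symmetric} if $K=-K$. The central result of \cite{DNS22} is the following.

\begin{theorem}[KKL for convex influences, Section~4.2 of \cite{DNS22}] \label{thm:dns}
If $K \subseteq \R^n$ is symmetric and convex, and $\Inf_v[K] \le \delta \le \Var[K]/10$ for every $v \in \Sph$, then
\[
\TInf[K] \ge \Omega\left(\Var[K]\sqrt{\log\frac{\Var[K]}{\delta}}\right).
\]
\end{theorem}

\noindent {\bf Motivation.}
The proof in \cite{DNS22} bounds the in-radius of $K$ from both sides, and each bound rests on outside machinery.
\begin{enumerate}
\item {\bf Small influences force a large in-radius.} This uses Pr\'ekopa's theorem \cite{Pre73} together with Vempala's quantitative form of the one-dimensional Brascamp--Lieb inequality \cite[Lemma~4.7]{Vem10}.
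\item {\bf A large in-radius forces large total influence.} This uses a Margulis--Russo formula to express $\TInf[K]$ as a derivative under dilation, then the Gaussian isoperimetric inequality \cite{Bor75}, and finally the concavity of the isoperimetric profile.
\end{enumerate}
Later work gave another view of the second step. A formula communicated by Neeman \cite[Lemma~67]{DNS23} writes $\TInf[K]$ as an integral over $\partial K$. Nadimpalli and Pascale \cite{NP25} record that, up to normalization, $\TInf[K]$ is at least the in-radius times the Gaussian surface area. That route still needs an isoperimetric lower bound on the surface area. We know of no earlier proof of Theorem~\ref{thm:dns} that avoids the isoperimetric theorem.

\subsection{This Work: A Proof from First Principles}

We prove the following explicit form of Theorem~\ref{thm:dns}.

\begin{theorem} \label{thm:main}
Let $K \subseteq \R^n$ be symmetric and convex, and let $0<\delta<\gamma(K)/2$. If $\Inf_v[K] \le \delta$ for every $v \in \Sph$, then
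\[
\TInf[K] \ge \frac{2}{\sqrt{\pi}}\,\Var[K]\,\sqrt{\ln\frac{\gamma(K)}{\delta}}.
\]
\end{theorem}

Since $\Var[K] \le \gamma(K)$, the hypothesis is weaker and the conclusion stronger than in Theorem~\ref{thm:dns}.\footnote{Requiring $\delta>0$ loses nothing. Theorem~\ref{thm:dns} has content only when $\Var[K]>0$. Then $K$ lies in a slab by Fact~\ref{fact:sep}, so some influence is positive by Proposition~\ref{prop:slab}.}

\paragraph{Organization.} Section~\ref{sec:prelims} collects the standard facts we need. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and then deduces the Poincar\'e inequality of \cite[Section~4.1]{DNS22}, which was originally obtained from the $S$-inequality \cite{LO99}. Appendix~\ref{app:prekopa} proves Pr\'ekopa's theorem.

\subsection{Techniques}

A symmetric convex set either lies in a slab of half-width $r$ or contains the ball of radius $r$. This case distinction is the one used in \cite{DNS22}, following Lata\l a and Oleszkiewicz \cite{LO05}. Our contribution is to settle each case directly from the definition \eqref{eq:def}.

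\begin{enumerate}
\item {\bf Slabs.} The Gaussian measure of the slice $K \cap \{v \cdot x = t\}$ and the weight $1-t^2$ both decrease with $|t|$. They are therefore positively correlated on $[-r,r]$, which is Chebyshev's association inequality. This already gives the bound we need, with $e^{-r^2/2}$ in place of the $e^{-r^2}$ that comes from Vempala's lemma.

\item {\bf Balls.} Moving toward \emph{any} point of an inscribed ball never takes us out of $K$. For a smoothed indicator $f$, this says that the inward radial derivative of $f$ is at least about $r\|\nabla f\|$, a smooth form of the observation in \cite{NP25}. Integration by parts identifies the average radial derivative with the total influence. The classical rotation argument of Maurey and Pisier \cite{Pis86}, which takes one display, bounds the average of $\|\nabla f\|$ from below. No surface measures, dilations or extremal sets appear.
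\end{enumerate}

\subsection{Discussion and Future Work}

It is conjectured in \cite{DNS22} that the square-root factor in Theorem~\ref{thm:dns} can be replaced by $\log(1/\delta)$. We do not prove this. The cube of Gaussian measure $1/2$ shows where the loss occurs. Its in-radius is $\Theta(\sqrt{\log n})$ and its total influence is $\Theta(\log n)$ \cite[Section~3.2]{DNS22}, so the ball case is the step that would have to be improved.

\section{Preliminaries} \label{sec:prelims}

\subsection{Convex Geometry and Log-Concavity}

Let $B_r := \{x \in \R^n : \|x\| \le r\}$. A convex set has a boundary of Lebesgue measure zero, and in particular is measurable.

\begin{fact} \label{fact:sep}
If a nonempty symmetric convex set $K$ does not contain $B_r$, then $K \subseteq \{x : |v\cdot x| \le r\}$ for some $v \in \Sph$.
\end{fact}

\begin{proof}
Take $p \in B_r \setminus K$. Separating $p$ from $K$ gives a unit vector $v$ with $v\cdot x \le v \cdot p \le r$ for all $x \in K$. Apply this to both $x$ and $-x$.
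\end{proof}

A function $h \ge 0$ is \emph{log-concave} if $h((1-\lambda)x+\lambda y) \ge h(x)^{1-\lambda}h(y)^{\lambda}$ for all $x,y$ and all $\lambda \in (0,1)$. Indicators of convex sets are examples. Let $\varphi(t) := e^{-t^2/2}/\sqrt{2\pi}$.

\begin{fact}[Pr\'ekopa \cite{Pre73}; see Appendix~\ref{app:prekopa}] \label{fact:prekopa}
If $h:\R^m \times \R \to [0,1]$ is log-concave, then so is $H(x) := \int_\R h(x,s)\varphi(s)\,ds$.
\end{fact}

\subsection{Gaussian Random Variables}

Throughout, $\bx$ and $\by$ are independent draws from $\calN(0,1)^n$. We use the identities
\begin{equation} \label{eq:basic}
\big(t\varphi(t)\big)' = (1-t^2)\varphi(t)
\qquad\text{and}\qquad
\E\,|a\cdot\by| = \sqrt{2/\pi}\,\|a\| \quad (a \in \R^n).
\end{equation}
We also apply \eqref{eq:def} to bounded measurable functions in place of $K$. Its last expression shows that $\TInf$ can be computed in any orthonormal basis.

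\section{Lower Bounds on Convex Influence} \label{sec:proof}

\subsection{Sets Contained in a Slab}

\begin{proposition} \label{prop:slab}
Let $K$ be symmetric and convex, and suppose that $K \subseteq \{x : |v\cdot x| \le r\}$ for some $v \in \Sph$ and $r>0$. Then
\[
\Inf_v[K] \ge \frac{\gamma(K)\,e^{-r^2/2}}{\sqrt2}.
\]
\end{proposition}

\begin{proof}
Rotate so that $v=e_1$, and put $g(t) := \E[K(t,\bx_2,\dots,\bx_n)]$. This function vanishes outside $[-r,r]$. It is even because $K$ is symmetric, and log-concave by $n-1$ applications of Fact~\ref{fact:prekopa}. If $|s| \le |t|$, then $s$ is a convex combination of $t$ and $-t$, so $g(s) \ge g(t)$. Hence
\[
\big(g(s)-g(t)\big)\big((1-s^2)-(1-t^2)\big) \ge 0 \qquad \text{for all } s,t \in \R.
\]
Integrating against $\varphi(s)\varphi(t)$ over $[-r,r]^2$ and using \eqref{eq:basic}, we get
\begin{equation} \label{eq:cheb}
\underbrace{\int_{-r}^r g(t)(1-t^2)\varphi(t)\,dt}_{=\,\sqrt2\,\Inf_v[K]}
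\cdot
\underbrace{\int_{-r}^r \varphi(t)\,dt}_{\le\, 2r\varphi(0)}
\;\ge\;
\underbrace{\int_{-r}^r g(t)\varphi(t)\,dt}_{=\,\gamma(K)}
\cdot
\underbrace{\int_{-r}^r (1-t^2)\varphi(t)\,dt}_{=\,2r\varphi(r)}.
\end{equation}
Thus $\sqrt2\,\Inf_v[K] \ge \gamma(K)\varphi(r)/\varphi(0) = \gamma(K)e^{-r^2/2}$.
\end{proof}

\subsection{Sets Containing a Ball}

\begin{proposition} \label{prop:ball}
Let $K$ be convex, and suppose that $B_r \subseteq K$ for some $r>0$. Then
\[
\TInf[K] \ge \frac{2}{\sqrt\pi}\, r\, \Var[K].
\]
\end{proposition}

\begin{proof}
Fix $0<\eps<r$, let $\bz$ have a smooth density supported in $B_\eps$, and put $f(x) := \Prob[x+\bz \in K]$. Then $f:\R^n \to [0,1]$ is smooth with bounded gradient.

If $w \in B_{r-\eps}$, then $w+\bz$ always lies in $K$. By convexity, $f(x+t(w-x)) \ge f(x)$ for all $x$ and all $t \in [0,1]$, so $(w-x)\cdot\nabla f(x) \ge 0$. Taking $w$ of length $r-\eps$ and pointing opposite to $\nabla f(x)$ gives $-x\cdot \nabla f(x) \ge (r-\eps)\|\nabla f(x)\|$. Integrating by parts in each coordinate with \eqref{eq:basic}, we obtain
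\begin{equation} \label{eq:radial}
\sqrt2\,\TInf[f] = \E\big[f(\bx)(n-\|\bx\|^2)\big] = \E\big[-\bx\cdot\nabla f(\bx)\big] \ge (r-\eps)\,\E\,\|\nabla f(\bx)\|.
\end{equation}

Next, as in \cite{Pis86}, join $\bx$ to $\by$ by the arc $\bx_\theta := \bx\cos\theta+\by\sin\theta$, where $0 \le \theta \le \pi/2$. For each $\theta$, the position $\bx_\theta$ and the velocity $\bx'_\theta = -\bx\sin\theta+\by\cos\theta$ are independent standard Gaussian vectors. So by \eqref{eq:basic},
\begin{equation} \label{eq:rotate}
\E\,|f(\bx)-f(\by)| \le \int_0^{\pi/2} \E\,\big|\nabla f(\bx_\theta)\cdot\bx'_\theta\big|\,d\theta = \sqrt{\frac{\pi}{2}}\;\E\,\|\nabla f(\bx)\|.
\end{equation}

Together, \eqref{eq:radial} and \eqref{eq:rotate} give $\sqrt\pi\,\TInf[f] \ge (r-\eps)\,\E\,|f(\bx)-f(\by)|$. As $\eps \to 0$, we have $f(x) \to K(x)$ for every $x \notin \partial K$. Dominated convergence yields
\[
\sqrt\pi\,\TInf[K] \ge r\,\E\,|K(\bx)-K(\by)| = 2r\,\Var[K]. \qedhere
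\]
\end{proof}

\subsection{The KKL and Poincar\'e Inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r := \sqrt{\ln(\gamma(K)/\delta)}>0$. If $K$ did not contain $B_r$, then Fact~\ref{fact:sep} and Proposition~\ref{prop:slab} would give a direction $v$ with
\[
\Inf_v[K] \ge \sqrt{\gamma(K)\,\delta/2} > \delta,
\]
contrary to the hypothesis. So $B_r \subseteq K$, and Proposition~\ref{prop:ball} is the claimed bound.
\end{proof}

Taking $r=1$ instead gives a bound with no hypothesis on the individual influences.

\begin{corollary}[Poincar\'e for convex influences]
Every symmetric convex set $K$ satisfies $\TInf[K] \ge \Var[K]/\sqrt{2e}$.
\end{corollary}

\begin{proof}
We may assume that $K$ is nonempty. If $B_1 \subseteq K$, apply Proposition~\ref{prop:ball}. Otherwise, Fact~\ref{fact:sep} and Proposition~\ref{prop:slab} give a direction $v$ with $\Inf_v[K] \ge \gamma(K)/\sqrt{2e} \ge \Var[K]/\sqrt{2e}$.

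Every direction has nonnegative influence. Indeed, \eqref{eq:cheb} with all integrals taken over $\R$ needs no slab hypothesis, and its right-hand side is then zero. Computing $\TInf[K]$ in an orthonormal basis containing $v$ therefore gives $\TInf[K] \ge \Inf_v[K]$.
\end{proof}

\appendix

\section{Omitted Proof from Section~\ref{sec:prelims}} \label{app:prekopa}

This is the standard level-set argument; see, for example, \cite{Gar02}.

\begin{proof}[Proof of Fact~\ref{fact:prekopa}]
The function $G(x,s) := h(x,s)\varphi(s)$ is log-concave. Fix $x_0,x_1 \in \R^m$ and $\lambda \in (0,1)$, and let $x_\lambda := (1-\lambda)x_0+\lambda x_1$. We may assume that $H(x_0),H(x_1)>0$. Put $M_j := \sup_s G(x_j,s)$ for $j=0,1$, and $M_\lambda := M_0^{1-\lambda}M_1^\lambda$. For $\tau \in (0,1)$ and $j \in \{0,\lambda,1\}$, the set
\[
J_j(\tau) := \{s : G(x_j,s)>\tau M_j\}
\]
is a bounded interval. The intervals $J_0(\tau)$ and $J_1(\tau)$ are nonempty, and log-concavity gives $J_\lambda(\tau) \supseteq (1-\lambda)J_0(\tau)+\lambda J_1(\tau)$. So their lengths satisfy $|J_\lambda(\tau)| \ge (1-\lambda)|J_0(\tau)|+\lambda|J_1(\tau)|$. Integrating over $\tau$ and applying the AM--GM inequality, we get
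\[
\frac{H(x_\lambda)}{M_\lambda} \ge \int_0^1 |J_\lambda(\tau)|\,d\tau \ge (1-\lambda)\frac{H(x_0)}{M_0}+\lambda\frac{H(x_1)}{M_1} \ge \frac{H(x_0)^{1-\lambda}H(x_1)^{\lambda}}{M_\lambda}. \qedhere
\]
\end{proof}

\end{document}
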